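# Multi-crossing diagrams: non-monotonicity, decay of the crossing spectrum, and local moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n(L)$ be the $n$-crossing number of a link. We disprove the conjecture that $c_{n+1}\le c_n$. It fails for knots for every even $n\ge4$, and for links for every odd $n\ge27$. We prove that $c_n(K)=O(\lceil c_2(K)/n\rceil)$ for all knots, uniformly in $n$. This determines the whole crossing spectrum of every alternating knot up to a universal factor. Finally, for every $n$ we prove a Reidemeister theorem for $n$-crossing diagrams with finitely many local moves.

## 1. Introduction

An *$n$-crossing* is a point where $n$ strands of a link projection cross pairwise transversely, at distinct heights. An *$n$-diagram* is a diagram on $S^2$ with only $n$-crossings. Adams [1] showed that every link $L$ has one for each $n\ge2$. The least number of crossings in such a diagram is $c_n(L)$, and $c_2,c_3,c_4,\dots$ is the *crossing spectrum*. We address three basic questions about these diagrams.

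### Is the spectrum monotone?

Adams asked whether $c_{n+1}\le c_n$ always holds (see [2, §5]), and this is recorded as a conjecture in [10]. It is known that $c_{n+2}\le c_n$ and $c_{2n}\le c_n$ [2]. Apart from a few small exceptions, it is also known that $c_3<c_2$ [1], that $c_5<c_3$ for nonsplit links (Adams, Hoste and Palmer [4]), and that $c_9\le c_3-2$ for knots [11].

Write $\Delta_j$ for the positive half twist on the first $j$ strands of a braid.

**Theorem A.**

1. *Let $m\ge4$ be even. There are knots $K_N$, for $N=2,4,6,\dots$, with $c_m(K_N)\le N$ and*
$$\liminf_{N\to\infty}\frac{c_n(K_N)}{N}\ge\frac{2m(m-1)}{(n-1)^2}\qquad\text{for all odd }n\ge3.$$
*Thus $c_{m+1}-c_m$ can be arbitrarily large. The closure of the 4-braid $\Delta_4^5\sigma_1$ is a knot with $c_4\le6$ and $c_5\ge7$.*
2. *For every odd $m\ge27$ there is a link with $c_m\le9<c_{m+1}$.*
3. *For every odd $m\ge51$ there is a three-component link with $c_m\le2<c_n$ for all even $n\le1.015(m-11)$.*
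4. *For every link and all $n\ge m$, we have $c_n\le6c_m$.*

So, for fixed $d\ge1$ and large $m$, the inequality $c_{m+d}\le c_m$ holds for all links if and only if $d$ is even. By (1), the factor in (4) cannot be reduced below 2. Part (1) is a short consequence of Guha's genus bound [10]. Parts (2) and (3) need new obstructions.

### How fast does the spectrum decay?

The inequalities above save only a bounded number of crossings. At the other extreme, every knot has a diagram with a single crossing [3], whose multiplicity can be taken to be $O(c_2)$ [7]. For alternating knots, the bracket polynomial gives a lower bound of order $c_2/n^2$ [2], and Ito's arc index bound [12] gives one of order $c_2/n$. We prove the matching upper bound.

**Theorem B.** *There is an absolute constant $C$ such that, for every knot $K$ and every $n\ge2$,*
$$c_n(K)\le C\left\lceil \frac{c_2(K)}{n}\right\rceil .$$
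*If $K$ is alternating, then also $c_n(K)\ge\frac12\lceil c_2(K)/n\rceil$.*

Only the upper bound is new.

### Is there a Reidemeister theorem?

Adams, Hoste and Palmer [4] found a complete set of moves for $n=3$, and Jabłonowski and Trojanowski [13] reduced it. Both sets contain moves involving arbitrarily large parts of a diagram. I know of no such theorem for any $n\ge4$.

A *local move* replaces one fixed tangle diagram in a disc by another that represents the same tangle. A diagram with only odd multiplicities is *shaded* by choosing one of its two checkerboard colourings. Orienting it as the boundary of the black faces gives its *natural orientation* [4].

**Theorem C.** *For each $n\ge2$ there is a finite set $\mathcal M_n$ of local moves on $n$-diagrams with the following properties.*

- *For even $n$, two $n$-diagrams are related by $\mathcal M_n$ and isotopy of $S^2$ if and only if they represent the same link.*
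- *For odd $n$, two shaded $n$-diagrams are so related if and only if their natural orientations give the same oriented link.*

*In particular, for every $n$, any two $n$-diagrams of the same knot are related by $\mathcal M_n$.*

## 2. Preliminaries

A *mixed diagram* may have crossings of different multiplicities. A *pass* is a strand through a crossing. The $2p$ corners at a $p$-crossing form $p$ opposite pairs, called *gaps*.

In an oriented diagram, a gap is *antiparallel* if each of its corners has one incoming and one outgoing side. Otherwise it is *parallel*. Going halfway around a crossing exchanges "incoming" and "outgoing", so the number of antiparallel gaps at a crossing is odd.

We often use the *layering principle*. If strands run monotonically across a rectangle, each at its own constant height, then the tangle depends only on their endpoints and heights. Any reversal of an interval of such strands can be drawn as one crossing. In particular, $\Delta_j$ is a single $j$-crossing.

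A small zigzag in one pass raises the multiplicity of a crossing by two without changing the tangle [1, 4]. We call this *padding*. The next lemma combines the doubling idea of [2] with the crossing circles of [1, 4]; compare [18].

**Lemma 2.1.** *If $L$ has a mixed diagram with $N$ crossings, all of multiplicity at most $p$, then $c_n(L)\le N$ for every $n\ge2p-1$.*

*Proof.* Suppose $n$ is even. For each component in turn, delete a short arc. Rejoin the ends by a path that runs back alongside the whole component, adding one pass next to each of its passes. Put this path above everything else, with monotone height. The link is unchanged and every multiplicity doubles. Now pad.

Suppose $n$ is odd. Orient the diagram and draw a new pass through every parallel gap. The multiplicities become odd and at most $2p-1$. Along a boundary component of a face, the edge orientation reverses exactly at the parallel corners. So there is an even number of them, and we can join the new passes in pairs by disjoint arcs in the faces. This gives closed curves that meet each other and the diagram only at the old crossings.

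Absorb these curves one at a time. Some remaining curve can be joined to the current diagram by an arc whose interior misses the diagram and all the curves. Place that curve above everything as a descending unknot, and band it to the diagram along the arc. This is a connected sum with an unknot. Finally, pad. ∎

**Proof of Theorem A(4).** We may assume $n\ge m+1$. Regard an $m$-crossing as a layered reversal of $m$ strands. Divide them into four consecutive blocks whose sizes differ by at most one. Reverse the order of the blocks by six adjacent interchanges, each of which reverses the union of two blocks. Each block is reversed three times, so the result is the full reversal. This replaces the crossing by at most six crossings of multiplicity at most $m/2+1$. Apply Lemma 2.1. ∎

For a component $P$ of a mixed diagram, let $x_P$ be the vector, indexed by the crossings, that counts its passes. Perturbing to an ordinary diagram shows that for $P\ne Q$,
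$$x_P\cdot x_Q\ \text{ is even},\qquad x_P\cdot x_Q\ge2\,|\mathrm{lk}(P,Q)|. \tag{2.1}$$
If all multiplicities are even, then $x_P\cdot x_P\equiv x_P\cdot\sum_Qx_Q\equiv0\pmod 2$. In that case,
$$\text{every component has an even number of passes.} \tag{2.2}$$

## 3. Failure of monotonicity

Suppose a knot is the closure of a positive braid with $r$ strands and $e$ ordinary crossings. By the Kronheimer–Mrowka theorem (see [17]), its genus and smooth slice genus satisfy
$$2g=2g_4=e-r+1. \tag{3.1}$$

### 3.1 Proof of Theorem A(1)

Let $K_N$ be the closure of the $m$-braid $\Delta_m^{N-1}\Delta_{m-2}$. Its permutation sends $1\mapsto m$, $2\mapsto m-1$, and $i\mapsto i-2$ for $i\ge3$. Since $m$ is even, this is an $m$-cycle, so $K_N$ is a knot. Padding the last crossing gives $c_m(K_N)\le N$. By (3.1),
$$2g(K_N)=(N-2)\binom m2+(m-2)^2 .$$
Guha [10, Theorem 1] proved that $c_{2k+1}(K)\ge 2g(K)/k^2$ for every knot $K$. This gives the stated limit. For $m=4$ and $N=6$ it gives $c_5\ge28/4=7$. ∎

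### 3.2 Proof of Theorem A(2)

We first build a diagram whose passes cannot be corrected to even parity by adding one pass at each crossing. We then add unknots that force those passes to appear in any competing diagram.

On nine strands, apply positive half twists to these intervals of positions, in order:
$$[1,5],\ [2,8],\ [1,7],\ [2,8],\ [1,7],\ [2,8],\ [7,9],\ [6,8],\ [7,9].$$
Starting from $123456789$, the successive orders of the strands are
$$543216789,\quad587612349,\quad321678549,\quad345876129,\quad167854329,$$
$$123458769,\quad123458967,\quad123456987,\quad123456789.$$
The closure therefore has nine components $S_1,\dots,S_9$. Its nine crossings have multiplicities $p_v=5,7,7,7,7,7,3,3,3$.

Let $M$ be the $9\times9$ zero-one matrix recording which components pass through which crossings. Its column sums are the $p_v$. Its row sums are $5,5,5,5,5,7,7,7,3$. These two multisets differ, so *no permutation of the columns makes $M$ symmetric*. By (2.1), distinct rows have even inner product.

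At each crossing $v$, choose a gap and add $w_v=(m-p_v)/2$ small nested figure-eight curves. Each has its double point at $v$ and its lobes in the two corners of the gap. Add them from the outermost to the innermost, giving each one pass above and one pass below all previous passes. Call these curves *family $v$*.

Each new curve encircles all previous passes at $v$. It thus has linking number $\pm1$ with each $S_i$ through $v$. The two passes of an earlier figure-eight cross the axis of the gap in the same direction, so any two members of the family have linking number $\pm2$. We have obtained an $m$-diagram, with nine crossings, of a link $L$.

Suppose $L$ has an $(m+1)$-diagram with at most nine crossings. It has at most $9m+9$ passes. By (2.1) and (2.2), each component has a positive even number of them. Call a family *good* if at least two of its members have exactly two passes. A family that is not good uses at least
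$$4w_v-2\ge2m-16\ge m+11$$
passes.

In a good family $v$, the vectors of two such members have inner product at least 4. So both members pass twice through one crossing, which we call $u(v)$. By (2.1), every member of the family then has at least two passes at $u(v)$, and each $S_i$ has at least $M_{iv}$ passes there. Mark these $2w_v+p_v=m$ passes. Distinct good families have distinct crossings $u(v)$, because $2w_v+2w_{v'}\ge2m-14>m+1$.

If some family were not good, there would be at least $9m+11$ passes. So all nine families are good. We identify $v$ with $u(v)$. Each crossing has exactly one unmarked pass.

Each $S_i$ has an odd number of marked passes, so by (2.2) it has an unmarked one. Hence it has exactly one, at a crossing $\pi(i)$, where $\pi$ is a permutation. For $i\ne j$, (2.1) gives
$$0\equiv x_{S_i}\cdot x_{S_j}\equiv M_{i,\pi(j)}+M_{j,\pi(i)}\pmod2 .$$
Thus a column permutation makes $M$ symmetric, a contradiction. ∎

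### 3.3 Proof of Theorem A(3)

A *finger* is a pair of distinct passes bounding an antiparallel gap. Fingers are *disjoint* if they share no pass.

**Lemma 3.1.** *Suppose a mixed diagram of a knot $K$ has $p_v$ passes and $f_v$ disjoint fingers at each crossing $v$. Then $4g_4(K)\le\sum_v(p_v^2-2f_v^2)$.*

*Proof.* Consider one crossing and put $s=p-2f$. Choose a finger whose passes are closest in height. At most one pass of each other finger lies between them. So at most $f-1+s$ crossing changes make them adjacent in height. One oriented saddle across their gap then replaces them by two U-turns, which retract into the two corners.

Repeat this for the other fingers. Then perturb the remaining $s$ passes, and remove the resulting $\binom s2$ crossings by oriented saddles. A crossing change can be realized by two oriented saddles, so the total number of saddles is at most
$$2\binom f2+2fs+f+\binom s2\le\frac{p^2}2-f^2 .$$
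After treating every crossing we have an unlink. Capping it off gives a connected oriented surface in $B^4$ bounded by $K$. Twice its genus is at most the number of saddles. ∎

Let $L$ be the closure of $\Delta_m\Delta_{m-4}$. Padding gives $c_m(L)\le2$. The permutation sends $i\mapsto i-4$ for $i\ge5$, and $i\mapsto m+1-i$ for $i\le4$. Since $m$ is odd, the involution $i\mapsto m+1-i$ fixes two residues modulo 4 and exchanges the other two. So $L$ has components $A$ and $B$, each made of one residue class, and a component $C$ made of two.

Put $t=(m-11)/4\ge10$. Each residue class has at least $t+1$ strands that pass through both half twists. Any two of these strands cross twice. By (3.1), a component with $r$ such strands has $2g_4\ge(r-1)^2$. Hence
$$2g_4(A),\ 2g_4(B),\ \mathrm{lk}(A,B)\ge t^2,\qquad \mathrm{lk}(A,C),\ \mathrm{lk}(B,C)\ge2t^2,\qquad 2g_4(C)\ge4t^2 .$$

Suppose $L$ has an $n$-diagram with $n$ even and at most two crossings. If necessary, add marked points off the diagram so that there are exactly two sites. Then $x_A,x_B,x_C\in\mathbb Z^2$. By (2.1) and Lemma 3.1, with Euclidean norms,
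$$|x_A|^2,\ |x_B|^2,\ x_A\cdot x_B\ge2t^2,\qquad x_A\cdot x_C,\ x_B\cdot x_C\ge4t^2,\qquad |x_C|^2\ge8t^2. \tag{3.2}$$

**Claim.** $|x_A|^2+|x_C|^2\ge11t^2$.

Blow up the two sites, replacing each by its circle $E_v$ of unoriented tangent directions. (This device is familiar from graph drawing [16].) The sphere becomes a Klein bottle, and the components lift to disjoint simple closed curves. Local orientation reverses at each pass, so by (2.2) these curves are two-sided.

Suppose that cutting along some of the curves produces an oriented piece. Its oriented boundary crosses the two ends of any arc of $E_v$ in that piece in opposite directions. This supplies fingers, which we count in the diagram of a single component.

*Case 1: $A$ bounds a disc or is nonseparating.* In the latter situation, cutting along $A$ gives an annulus. Its two boundary circles induce the same orientation on $A$, since the Klein bottle is nonorientable. In both situations $A$ has $f_v=\lfloor x_A(v)/2\rfloor$ disjoint fingers at $v$. Thus
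$$|2f|\ge|x_A|-\sqrt2\ge0.9\,|x_A|.$$
Lemma 3.1 gives $2t^2\le(1-0.405)|x_A|^2$. So $|x_A|^2\ge3t^2$, and the claim follows from (3.2).

*Case 2: $A$ separates the Klein bottle into two Möbius bands.* This is the only other possibility. The curve $C$ lies in one of the bands, so it either bounds a disc or cobounds an annulus with $A$. Each pass of $C$ at $v$ is the end of one arc of $E_v$ in that disc or annulus. At most $x_A(v)$ of these arcs end on $A$. The others give $f_v$ disjoint fingers of $C$, with $2f_v\ge x_C(v)-x_A(v)$. Hence $|2f|\ge|x_C|-|x_A|$.

Write $a=|x_A|$. By (3.2) we may assume $\sqrt2\,t\le a<\sqrt3\,t$. Lemma 3.1 gives
$$a^2+|x_C|^2\ge a^2+8t^2+\tfrac12\big(\sqrt8\,t-a\big)^2 .$$
The right side is increasing in this range and equals $11t^2$ at $a=\sqrt2\,t$. This proves the claim.

Combining the claim with (3.2), we get
$$2n^2\ge|x_A+x_B+x_C|^2\ge33t^2.$$
Therefore $n\ge\sqrt{33/32}\,(m-11)>1.015(m-11)$. ∎

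## 4. Decay of the spectrum

All implied constants in this section are absolute. The main step compresses about $k^2$ ordinary crossings into $O(k)$ crossings of multiplicity $O(k)$.

**Proposition 4.1.** *In a mixed diagram of a knot, choose one or more disjoint discs, called boxes. Suppose the boundary of each box meets the diagram, transversely and away from crossings, with $b\le k$ intersection points in total. Suppose that outside the boxes there are $s\le k^2$ crossings, all ordinary.*

*Then the knot has a mixed diagram containing the same boxes, with unchanged contents, and $O(b+s/k)$ other crossings, each of multiplicity $O(k)$.*

We arrange the diagram as a stack of small slabs and then look at it from the side. Steps 4 and 5 extend the single-crossing constructions of [3, 7].

### Step 1: a hierarchy of discs

Collapse the boxes to vertices. The projection becomes a connected plane graph $G$. For a disc $\Omega$ whose boundary is transverse to $G$ and misses the vertices, put
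$$\ell(\Omega)=|\partial\Omega\cap G|,\qquad a(\Omega)=\sum_{v\in\Omega}\deg(v)^2 .$$
Say that $\Omega$ has *budget* $W$ if $\ell(\Omega)\le W$ and $\sqrt{a(\Omega)}\le W/40$. The next lemma adapts the planar separator arguments of [5, 9].

**Lemma 4.2.** *Suppose $\Omega$ has budget $W$ and contains at least two vertices. Then its vertices are covered by disjoint subdiscs $\Omega',\Omega''$ such that:*

- *$\Omega'$ has budget $W$;*
- *$\Omega''$ has budget $0.9W$ or contains just one vertex;*
- *each has fewer vertices than $\Omega$, or smaller $\ell$.*

*Proof.* Suppose $\ell(\Omega)\le0.9W$. Some vertex $v$ can be joined to $\partial\Omega$ by an arc that otherwise misses $G$. To find it, cut $\Omega$ along the vertex-free arcs of $G\cap\Omega$ and take a piece containing a vertex. Walk in that piece from $\partial\Omega$ until you reach an edge, and then walk alongside the edge to a vertex.

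Let $\Omega''$ be a small disc about $v$. Obtain $\Omega'$ by deleting a neighbourhood of $\Omega''$ and the arc from $\Omega$. Then $\ell(\Omega')=\ell(\Omega)+\deg v\le W$.

Now suppose $\ell(\Omega)>0.9W$. Since $W\ge40$, we can view $\Omega$ as a square with at least $W/5$ points of $G$ on each side. Take maximum families of edge-disjoint left-right paths and of edge-disjoint top-bottom paths in $G\cap\Omega$. Let their sizes be $h$ and $h'$. Each path in one family meets each path in the other at a vertex. A vertex $v$ lies on at most $\deg(v)/2$ paths of each family. So $hh'\le a(\Omega)/4$, and $\min(h,h')\le W/80$.

By Menger's theorem and planar duality, some arc joining two opposite sides avoids the vertices and meets $G$ at most $W/80$ times. Cut along it. Each resulting disc misses a whole side of the square, so it has
$$\ell\le W-W/5+W/80<0.9W.$$
The disc with smaller $a$ has $\sqrt a\le W/(40\sqrt2)$, so it has budget $0.9W$. ∎

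Start with a disc containing all of $G$. It has $a\le17k^2$, so it has budget $200k$. Apply Lemma 4.2 repeatedly. We obtain a finite binary tree of discs whose leaves contain at most one vertex each.

### Step 2: coarsening

Give each crossing weight 1 and each box weight $k$. Put $q(\Omega)=\lfloor\mathrm{weight}(\Omega)/(2k)\rfloor$. Then $q(\Omega)\ge q(\Omega')+q(\Omega'')$, and leaves have $q=0$.

*Keep* the root and every disc whose $q$ is positive and smaller than that of its parent. The *successors* of a kept disc are its maximal kept proper subdiscs.

Let $\Omega$ be kept, with $q(\Omega)\ge1$. Descend from it for as long as $q$ stays constant. The discs passed on the way have total weight less than $2k$. At the end, each of the two children either is kept or has weight less than $2k$.

So $\Omega$ has at most two successors, and if it has two, they are siblings. The weight in $\Omega$ outside its successors is less than $6k$. By induction, $\Omega$ contains at most $2q(\Omega)-1$ kept discs, including itself.

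There are therefore $O(b+s/k)$ kept discs. Each contains, outside its successors, fewer than $6k$ crossings and at most five boxes. These conclusions also hold if the root has $q=0$.

### Step 3: stacking

A *grid* is a square in which one family of parallel strands passes over another. An ordinary crossing is a $1\times1$ grid. A *slab* is a tangle diagram in a rectangle, with ends on the top and bottom sides, together with disjoint grids containing all its crossings. Its *size* is the number of arcs outside the grids.

We claim that the knot has a diagram consisting of $O(b+s/k)$ vertically stacked slabs of size $O(k)$, with the boxes below the lowest slab.

Start with the root. Inductively, a kept disc is drawn as a rectangle with all its ends on top. Its successors, and the boxes outside those successors, form at most seven holes. The diagram outside the holes has $O(k)$ edges.

Join the holes to the bottom side by disjoint arcs, each meeting the diagram $O(k)$ times. To do so, choose the arcs successively along simple paths in the dual graph, cutting along each before choosing the next. Each cut at most doubles the number of edges.

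Slide the contents of each hole along its arc, above the diagram and out through the bottom. The attached strands follow as a parallel bundle, creating one grid with $O(k)$ strands. The rectangle is now a slab of size $O(k)$. Its holes hang below it with their ends on top, and we repeat the construction in each successor.

Now give each slab its own range of vertical positions. When two siblings $\Theta',\Theta''$ are both kept, put all slabs coming from $\Theta''$ above all those coming from $\Theta'$. Put the boxes at the very bottom. Extend strands vertically as needed.

Two kinds of vertical strands run past the slab of $\Omega$. At most $k$ lead to boxes. The others lead to the discs $\Theta'$ for which $\Omega\subseteq\Theta''$. By Lemma 4.2, the budgets of these discs decrease successively by a factor of $0.9$ or less. So they contribute at most $200k\sum_{i\ge0}0.9^i$ strands. Adding all these strands to the slab leaves its size $O(k)$. This proves the claim.

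### Step 4: separating ascending and descending crossings

Parametrize the knot by $\tau\in[1,2]$, starting and ending inside a box. Then $\tau$ is continuous and injective on the tangle formed by the slabs. Call an ordinary crossing *descending* if the earlier strand is on top, and *ascending* otherwise.

The strands of a grid occupy disjoint parameter intervals, so $\tau$ orders them. At one end of each of the two families, insert the braid that sorts its strands by $\tau$, with earlier strands passing over later ones. Insert the inverse braid at the other end. The knot is unchanged, because the two braids slide together and cancel. All inserted crossings are descending.

The rows and columns of the grid are now ordered by $\tau$. A staircase arc, meeting each strand at most once, therefore separates its ascending crossings from its descending ones. So each grid is replaced by at most six discs, each containing crossings of only one type. Each slab still has $O(k)$ arcs outside these discs.

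In each slab, choose a tree outside the discs that joins the bottom side to every descending disc and meets each arc at most once. Such a tree is obtained by following a spanning tree of the dual graph. Take a thin neighbourhood of the bottom side, the tree and the descending discs.

The frontier of this neighbourhood is an arc from the left side to the right side that meets the diagram $O(k)$ times. All descending crossings lie below it and all ascending ones above it. Straighten it by an isotopy of the slab.

We may now draw the stack in the $xz$-plane, in the region $0\le z\le H$, where $H=O(b+s/k)$. Each line $z=j$, for $j\in\mathbb Z$, meets it transversely $O(k)$ times. The crossings in the strips $j<z<j+1$ are descending for even $j$ and ascending for odd $j$. We arrange that the $b$ strands in $0\le z\le\frac12$ are vertical.

### Step 5: changing the viewpoint

Lift the stack to space by setting
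$$y=\tau\sin\pi z .$$
Seen from $y=-\infty$, this has exactly the prescribed crossings.

Now project along the $x$-axis, to the curve $(\tau\sin\pi z,\ z)$. Away from integer levels, this point determines $\tau$, so there are no crossings. At an integer level $0<j<H$, all strands pass through $(0,j)$. They have distinct slopes $dy/dz=\pm\pi\tau$ and distinct heights $x$. They therefore form one crossing of multiplicity $O(k)$.

It remains to attach the boxes, which lie close to the plane $y=0$ in the region $z<0$. Apply a shear $y\mapsto y\pm\lambda(z)x$, where $\lambda=1$ for $z\le0$ and $\lambda=0$ for $z\ge\frac12$. Choose the sign so that the old and new viewpoints see the same side of the tilted plane. The boxes can then be drawn with their original contents.

In $0\le z\le\frac12$ there are $b$ monotone strands, each at its own constant height $x$. Any permutation of $b$ objects is a product of at most $b$ interval reversals, by putting one object in place at a time. By the layering principle, these strands can be redrawn with at most $b$ crossings, each of multiplicity at most $b$. This proves Proposition 4.1. ∎

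### Proof of Theorem B

We may assume $K$ is nontrivial. Put $c=c_2(K)$.

We use Frederickson's division theorem [8] in the following form. There is an absolute constant $A$ such that, for every $r\ge1$, every planar graph with $c$ vertices has a nonempty set $X$ of at most $A\lceil c/r\rceil$ vertices with this property: each component left after deleting $X$ has at most $Ar^2$ vertices and at most $Ar$ neighbours in $X$.

Apply this to a minimal ordinary diagram of $K$, and put $k=4Ar$. Let $S$ be one of the components, and let $b_S$ be the number of edges from $S$ to $X$. Then $1\le b_S\le k$ and $|S|\le k^2$.

Since $S$ is connected, the complement of its regular neighbourhood is a union of discs. Take those that meet the diagram as boxes, and apply Proposition 4.1. The neighbourhoods of the other components lie inside the boxes and are unchanged. So we can treat all components in turn. The resulting mixed diagram has
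$$|X|+\sum_S O(b_S+|S|/k)=O(\lceil c/r\rceil)$$
crossings, because $\sum_S b_S\le4|X|$. Its multiplicities are at most $C_0r$, for an absolute constant $C_0$.

If $n\ge2C_0$, take $r=\lfloor n/(2C_0)\rfloor$ and apply Lemma 2.1. If $n<2C_0$, use $c_n\le c$, which for $n\ge3$ also follows from Lemma 2.1. This proves the upper bound.

For completeness we prove the lower bound; see [12] for a fuller treatment. Take an $n$-diagram with $N$ crossings and a spanning tree of its projection. There are $P=nN-(N-1)$ strands over a disc neighbourhood of the tree. Working outward from a root, make them horizontal and at distinct heights. Straighten each, in its own plane, into two radial segments meeting a common vertical axis.

The remaining $P$ edges project to disjoint arcs. Draw each as two radial segments and a circular arc about the axis. Lift the circular arcs above everything else, with larger radii higher, and pull each to the axis. This gives an arc presentation with $2P$ arcs.

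An alternating knot has arc index $c+2$ [6], so $c\le2(n-1)N$. Hence $\lceil c/n\rceil\le2N$. ∎

## 5. Local moves: proof of Theorem C

Every move below is an isotopy of tangles, respecting natural orientations when $n$ is odd. So we only need to show that the moves suffice.

### Even $n$

Let $Y$ be an ordinary crossing padded to multiplicity $n$. For an ordinary diagram $d$, let $\Phi(d)$ be the result of replacing each crossing by $Y$. Let $\mathcal M_n$ consist of these moves:

- replace $Y$ by its rotation through $180^\circ$;
- replace an $n$-crossing by $\Phi$ of a fixed perturbation of it;
- the images under $\Phi$ of the Reidemeister moves.

The first move makes the choices in $\Phi$ irrelevant. The second takes any $n$-diagram into the image of $\Phi$. Reidemeister's theorem finishes the proof.

### Odd $n$

Here we work with Seifert surfaces. All surfaces are compact and oriented, with no closed components. A *band diagram* shows such a surface lying face up in $S^2$, embedded except at finitely many squares where one band passes over another. We need three facts.

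**(S1) Every surface in $S^3$ has a band diagram.** Shrink the surface to a neighbourhood of a spine, project generically, and turn the vertex discs face up. Each band then has a whole number of full twists, which we replace by curls. The same argument works in a ball, relative to its boundary, for a surface that meets the boundary face up along disjoint equatorial arcs.

**(S2) Band diagrams of isotopic surfaces are related by a finite set of local band moves.** Matsuzaki [15, Theorem 3.5] proves this for thickened trivalent graph diagrams on $S^2$, with circle components allowed. His moves are the second and third Reidemeister moves, passing a band over or under a vertex, and the IH-move.

We add the moves that withdraw the free end of a band from over or under another band. Every band diagram is the thickening of a graph diagram with vertices of valence one and three. The added moves reduce it to a trivalent diagram together with small isolated discs. They also carry such discs across any band. So the general case follows.

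**(S3) Two surfaces bounded by the same oriented link are related by isotopies and by adding and removing tubes.** A tube is added along an arc that meets the surface only at its ends, and from the same side at both ends. For connected surfaces this is [14, Theorem 8.2]. A disconnected surface can first be made connected by tubes, since its complement is connected by Alexander duality.

**Tubing is a local move.** Let $\alpha$ be a tubing arc for a surface $F$. Join its ends to $\partial F$ by disjoint arcs in $F$. A regular neighbourhood of the three arcs is a ball $B$. It meets $F$ in two discs, each attached to $\partial B$ along one arc.

Up to orientation-preserving homeomorphism, there are at most two models for $(B,F\cap B,\alpha)$, according to the side of $F$ met by $\alpha$. For each model, use (S1) to fix band diagrams in a disc before and after tubing. These are the two *tube moves*. They do not change the boundary tangle.

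Any orientation-preserving embedding of a ball in $S^3$ is isotopic to the standard one. So we may move $B$ to its model position, and then use (S1) to put the rest of $F$ in band form in the complementary ball. The tubing is now a single tube move. By (S2) and (S3), any two band diagrams bounded by the same oriented link are related by band moves and tube moves.

**From band diagrams to $n$-diagrams.** Take four strands at distinct constant heights, with strands 1 and 2 above strands 3 and 4. Apply the two reversals
$$1234\to3214\to3412 .$$
By the layering principle, these two triple crossings represent the boundary of one band crossing over another. Pad both to multiplicity $n$, and call the resulting tangle diagram $Y$.

For a band diagram $F$, replace each band crossing by $Y$. Shade $F$ black elsewhere and extend the checkerboard colouring. This gives a shaded $n$-diagram $\Phi(F)$ whose naturally oriented link is $\partial F$.

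**From $n$-diagrams to band diagrams.** Consider a shaded $n$-crossing $v$ in a small ball. Its strands and the $n$ black arcs of the equator form an oriented closed 1-manifold. Seifert's algorithm, applied to a perturbation, spans this by a surface in the ball that meets the boundary sphere exactly in the black arcs. By (S1), choose a band diagram $F_v$ for that surface. There are only finitely many types of shaded $n$-crossing, and we make this choice once for each.

Let $\mathcal M_n$ consist of these moves:

- replace $Y$ by its rotation through $180^\circ$;
- replace a shaded $n$-crossing $v$ by $\Phi(F_v)$;
- the images under $\Phi$ of the band moves and the two tube moves.

This is a finite set of local moves. The first makes the choices in $\Phi$ irrelevant.

Given a shaded $n$-diagram, apply the second move once at each original crossing. The result is $\Phi(F)$, where $F$ is the union of the surfaces $F_v$ and the black faces outside the crossing discs. If two shaded $n$-diagrams represent the same oriented link, their band diagrams are related by band moves and tube moves. Applying $\Phi$ to this sequence relates the two $n$-diagrams by $\mathcal M_n$.

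Finally, for two diagrams of the same knot, we can choose the shadings so that the natural orientations agree. ∎

## 6. What remains open

The examples in Theorem A(2) and (3) are links. I do not know whether $c_{m+1}\le c_m$ can fail for a knot when $m$ is odd, or for a link when $m$ is odd and $3\le m\le25$. Theorem B is proved only for knots, and its constant has not been optimized. The sets $\mathcal M_n$ are not claimed to be minimal.
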